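\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Nahm}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\newcommand{\Et}{\widehat E}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
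\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{The Plancherel theorem for the Nahm transform of arbitrary wild harmonic bundles on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Nahm transform of wild harmonic bundles on the projective line is a hyper-K\"ahler isometry of moduli spaces, with no restriction on irregular types, residues or parabolic weights. In particular, the Fourier--Laplace transform and middle convolution of irreducible connections are isometries.
\end{abstract}

\section{Introduction}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\M$ be a moduli space of irreducible solutions of the Hitchin equations on the complex projective line with prescribed singularities at finitely many points. The poles may be ramified and of any order, the residues may lie in any adjoint orbits, and the parabolic weights are arbitrary. Then the Nahm transform is a hyper-K\"ahler isometry from $\M$ onto another such moduli space, unless $\M$ is the point given by a trivial line bundle with constant Higgs field $\zeta\,dz$.
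\end{thm}

The exception cannot be removed, because the transform of that line bundle is a point mass. We deduce the theorem from a linear statement, Theorem \ref{thm:planch}: an explicit integral operator maps the $L^2$ harmonic $1$-forms with values in $\Hom(E,E')$ unitarily onto those with values in $\Hom(\Et,\Et')$. This refines, at the level of metrics, the invariance of the index of rigidity under Fourier transform \cite{Ka,BE}.

Szab\'o \cite{Sz3} proved Theorem \ref{thm:main} for logarithmic poles at finite distance and an unramified double pole at infinity, with semi-simple residues and genericity conditions on eigenvalues and weights. His proof builds on \cite{Sz1,Sz2,AS}. For the same pole orders, he extended the transform to certain non-semi-simple residues in \cite{Sz4,Sz5}. Eper and Szab\'o \cite{ES} compare the rank $2$ and rank $3$ realisations of six Painlev\'e spaces, some of them ramified. Sabbah \cite{Sa2} treats the transform of regular twistor $\mathcal D$-modules, and Mochizuki \cite{Mo2} the transform of wild harmonic bundles on an elliptic curve. For general singularities on the line, isomorphisms of the moduli spaces are expected, and they underlie the classification programme of \cite{Do}.

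The method of \cite{Sz3} is to match holomorphic symplectic forms through spectral sheaves. We return instead to Green's operators. The formal identities behind our inversion theorem and our formula for the differential are modelled on those of Corrigan--Goddard \cite{CG} and Braam--van Baal \cite{BvB} for instantons. The new point is that they can be justified without knowing the asymptotics of the transformed metric. We use only that the punctures have zero capacity, together with Mochizuki's results on wild harmonic bundles on curves \cite{Mo}. In particular, we prove that the singularity data of $\Et$ depend only on those of $E$ without computing the transformed weights.

Section \ref{sec:hodge} fixes notation and develops the linear analysis. Section \ref{sec:moduli} constructs the hyper-K\"ahler moduli spaces; we include this because the proofs in \cite{BB} are written for unramified poles with semi-simple residues. In Section \ref{sec:nahm} we define and invert the transform. Theorem \ref{thm:main} is proved in Section \ref{sec:planch}. Section \ref{sec:FL} identifies the transform with the Fourier--Laplace transform of connections.

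\section{Hodge theory on the punctured line}\label{sec:hodge}

Let $D\subset\C$ be finite and $X=\C\setminus D$. The points of $D\cup\{\infty\}$ are called punctures. Integrals are taken with respect to Lebesgue measure. We write $\ddb$ for the scalar operator $\partial_z\partial_{\bar z}$, and put $\nu=(1+|z|^2)^{-2}$.

A \emph{harmonic bundle} on $X$ is a Hermitian bundle $V$ with a unitary connection $\nabla$ and a Higgs field $\theta=\phi\,dz$ such that $T_1=\nabla_{\bar z}$ and $T_2=\phi$ satisfy the Hitchin equations
$$[T_1,T_2]=0,\qquad [T_1,T_1^*]+[T_2,T_2^*]=0 .$$
Here $T_1^*=-\nabla_z$. Every harmonic bundle is an orthogonal sum of irreducible ones. We write a $1$-form $\omega_1d\bar z+\omega_2dz$ as $(\omega_1,\omega_2)$, and set
$$\D(u,v)=(T_1u-T_2^*v,\ T_2u+T_1^*v),\qquad d''u=\D(u,0).$$
Then
$$\D^*\omega=(T_1^*\omega_1+T_2^*\omega_2,\ T_1\omega_2-T_2\omega_1),\qquad \D^*\D=\Delta\oplus\Delta,$$
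where $\Delta=\sum T_j^*T_j=\sum T_jT_j^*$. The energy density of a section is $\varepsilon(u)=\frac12\sum(|T_ju|^2+|T_j^*u|^2)$, and its energy is $Q(u)=\int\varepsilon(u)$. We have
\begin{equation}\label{eq:kato}
\begin{gathered}
-\ddb|u|^2=2\re\la\Delta u,u\ra-2\varepsilon(u),\\
-\ddb|u|\le|\Delta u|,\qquad |d|u||^2\le4\varepsilon(u).
\end{gathered}
\end{equation}
Let $\E=\E(V)$ be the Hilbert space of sections of finite energy, with squared norm $Q(u)+\int\nu|u|^2$. For $u\in\E$ the function $|u|$ lies in $W^{1,2}(\P^1)$. Let $\H^0(V)$ be the space of sections of zero energy, and $\H^1(V)$ the space of $L^2$ forms killed by $\D^*$. These spaces are conformally invariant, and they do not change if we add punctures.

On $\End V$ the operators $T_j,T_j^*$ act by commutators. The $\End V$-valued forms carry the quaternionic structure
$$Ia=\sqrt{-1}\,a,\qquad J(a_1,a_2)=(-a_2^*,a_1^*).$$
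It preserves $\H^1(\End V)$, and $Jd''u=-\D(0,u^*)$.

Fix cut-off functions $\rho_n\in C_c^\infty(X)$ with $0\le\rho_n\uparrow1$, equal to $1$ on any given compact set for large $n$, and with
\begin{equation}\label{eq:cut}
\|d\rho_n\|_{L^2}\to0,\qquad\|\ddb\rho_n\|_{L^1}\to0 .
\end{equation}
In a local coordinate $x$ at a puncture, one takes a fixed function of $n^{-1}\log|x|$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $C_c^\infty(X,V)$ is dense in $\E$, and $\|\D(u,v)\|^2=Q(u)+Q(v)$ on $\E^2$. The map $\D:\E^2\to L^2$ has kernel $(\H^0)^2$ and closed range, with orthogonal complement $\H^1$.
\item A bounded smooth section $u$ lies in $\E$ if $\Delta u\in L^1$, or if $\D(u,cu)\in L^2$ for some $c\in\C$.
\item If $B\Subset B'\Subset X$ are discs, then $\sup_B|u|\le C(\|u\|_{L^2(B')}+\|\Delta u\|_{L^2(B')})$, where $C$ depends only on the discs.
\end{enumerate}
\end{lem}

\begin{proof}
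The truncations $u\min(1,m/|u|)$ converge to $u$ in $\E$, and for bounded $u$ we have $\rho_nu\to u$ by (\ref{eq:cut}). This gives density and the norm identity. The inclusion $\E\to L^2(\nu)$ is compact, by Rellich's theorem on compact sets and the $L^4(\nu)$ bound on $|u|$. Hence the range of $\D$ is closed.

For (2), let $n\to\infty$ in
$$Q(\rho_nu)=\re\int\rho_n^2\la\Delta u,u\ra+\tfrac14\int|d\rho_n|^2|u|^2$$
or in $(1+|c|^2)Q(\rho_nu)=\|\D(\rho_nu,c\rho_nu)\|^2$. Part (3) follows from $-\ddb|u|\le|\Delta u|$.
\end{proof}

Let $g$ be the Green function of $-\ddb+\nu$ on $\P^1$. It is comparable to $1+\log^+(1/\dist)$ for the spherical distance. Let $\L$ be the Banach space of sections with bounded potential:
$$\|f\|_\L=\sup_{z_0}\int g(z_0,z)|f(z)|<\infty .$$

\begin{lem}\label{lem:pot}
\begin{enumerate}
\item For $f\in\L$ and $v\in W^{1,2}(\P^1)$ we have $\int|f|v^2\le C\|f\|_\L\|v\|^2_{W^{1,2}}$.
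\item If $f\in\L$ is orthogonal to $\H^0$, then $\Delta u=f$ has a solution $u\in\E$ with $\|u\|_\infty+\|\varepsilon(u)\|_\L^{1/2}\le C\|f\|_\L$.
\end{enumerate}
\end{lem}

\begin{proof}
The potential $h$ of $|f|$ satisfies $0<h\le\|f\|_\L$ and $(-\ddb+\nu)h=|f|$. Testing this equation against $v^2/h$ gives (1).

By (1), $f$ is a continuous functional on $\E$. So there is a solution with $\|u\|_\E\le C\|f\|_\L$. The relations (\ref{eq:kato}) extend across the punctures by (\ref{eq:cut}). Integrating $(-\ddb+\nu)|u|\le|f|+\nu|u|$ against $g$ bounds $\|u\|_\infty$. Integrating the identity in (\ref{eq:kato}) against $g$ then bounds $\|\varepsilon(u)\|_\L$.
\end{proof}

We define Banach spaces of sections and of $1$-forms by
$$\U=\{u\in\E:\Delta u\in\L\},\qquad \A=\{a:\ |a|^2\in\L,\ \D^*a\in\L\}.$$
By the lemma, elements of $\U$ are bounded and $\D(\U^2)\subset\A$. Moreover
\begin{equation}\label{eq:hodge}
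\A=(\H^1\cap\A)\oplus\D(\U^2),\qquad \big\||a||u|\big\|_{L^2}\le C\|a\|_\A\big\||u|\big\|_{W^{1,2}(\P^1)}.
\end{equation}

\section{Moduli spaces of wild solutions of the Hitchin equations}\label{sec:moduli}

A harmonic bundle $V$ is \emph{wild} if the coefficients of the characteristic polynomial of $\phi$ are rational functions. We use the following results of Mochizuki \cite[Chapters 5, 7, 8 and 18]{Mo}; see \cite{Si} for the tame case. Let $x$ be a local coordinate at a puncture $p$, and write $\theta=\phi_x\,dx$.

\begin{itemize}
\item[(A)] $|\phi_x|$ grows at most polynomially, and $|[\phi_x,\phi_x^*]|\le C|x|^{-2}(\log|x|)^{-2}$.
\item[(B)] The holomorphic sections of norm $O(|x|^{-\beta-\delta})$ for all $\delta>0$ form lattices $\PP_\beta V$, and this filtered extension is compatible with duals, tensor products and ramified pull-backs. Near $p$ it splits as $V'\oplus V''$, where the eigenvalues of $x\phi_x$ tend to $0$ on $V'$ and stay away from $0$ on $V''$. On $V'$ the endomorphism $x\phi_x$ preserves the lattices. It induces a nilpotent endomorphism $N_p(V)$ of $\PP_0V'/\PP_{<0}V'$.
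\item[(C)] The $L^2$ cohomology of $d''$ for a metric of Poincar\'e type is $\H^0$, $\H^1$, $\H^0$ in degrees $0,1,2$. It equals the hypercohomology of the subcomplex $\theta:\mathcal C^0\to\mathcal C^1$ of holomorphic $L^2$ sections, which are locally free sheaves on $\P^1$. On $V''$ this map is bijective near $p$. On $V'$ we have $\mathcal C^0=W_0$ and $\mathcal C^1=W_{-2}\,dx/x$, where $W_k\subset\PP_0V'$ is the preimage of the weight filtration of $N_p(V)$.
\end{itemize}

Let $\Irr_p(V)$ be the pole order of $\det(x\phi_x|_{V''})$. Since $\dim W_0/W_{-2}=\dim\ker N_p$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:ind}
\begin{aligned}
\ind V&:=\dim\H^1(V)-2\dim\H^0(V)\\
&=-2\rk V+\sum_p\big(\rk V+\Irr_p(V)-\dim\ker N_p(V)\big).
\end{aligned}
\end{equation}

Let $\pi$ be the cover $x=t^m$, and let $\tau=(q,\lambda,\beta)$ with $q\in t^{-1}\C[t^{-1}]$, $\lambda\in\C$ and $\beta\in\mathbf R$. Let $L_\tau$ be the line bundle with Higgs field $dq+\lambda\,dt/t$ and metric $|t|^{2\beta}$. The \emph{local datum} of a wild harmonic bundle $E$ at $p$ is the collection of conjugacy classes of $N_0(\Hom(L_\tau,\pi^*E))$, for all $m$ and $\tau$. It records exactly the irregular class, the parabolic weights and the adjoint orbits of the graded residues. We let $\M$ be the set of isomorphism classes of irreducible wild harmonic bundles on $X$ with given local data.

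A trivial line bundle with Higgs field $\zeta\,dz$, $\zeta\in\C$, is called \emph{constant}. A wild harmonic bundle is \emph{admissible} if it has no constant summand.

\begin{prop}\label{prop:num}
Two wild harmonic bundles $E,E'$ have the same local data if and only if $\ind\Hom(B,E)=\ind\Hom(B,E')$ for every admissible $B$, with any set of punctures.
\end{prop}

\begin{proof}
By (B) and (\ref{eq:ind}), the index of $\Hom(B,E)$ depends only on the local data of $B$ and $E$.

Conversely, fix $p,m,\tau$ and $k\ge1$. Take $x=z-p$, or $x=1/z$ if $p=\infty$, so that $\pi$ is a map $\P^1\to\P^1$. For generic $t_0$, let $L$ be the line bundle with
$$\text{Higgs field }\ dq+\lambda\,d\log\frac t{t-t_0}+d\frac1{t-t_0},\qquad\text{metric }\ \Big|\frac t{t-t_0}\Big|^{2\beta}.$$
Let $\mathbf V$ be the harmonic bundle of the Legendre family of elliptic curves. At $t=0$ it has weight $0$ and non-zero nilpotent residue. Put $V_\lambda=L\otimes\mathrm{Sym}^{k-1}\mathbf V$ and $B_\lambda=\pi_*V_\lambda$. The double pole at $t_0$ makes $B_\lambda$ admissible.

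We have $\ind\Hom(B_\lambda,E)=\ind\Hom(V_\lambda,\pi^*E)$. In (\ref{eq:ind}) for the latter bundle, the only term that depends on $\lambda$ is $\dim\ker N_0$, and it vanishes for a generic value $\lambda'$. Hence
$$\ind\Hom(B_{\lambda'},E)-\ind\Hom(B_\lambda,E)=\sum_l\min(k,l),$$
where $l$ runs over the sizes of the Jordan blocks of $N_0(\Hom(L_\tau,\pi^*E))$. As $k$ varies, these sums determine the sizes.
\end{proof}

\begin{lem}\label{lem:HA}
If $V$ is wild, then $\H^1(V)\subset\A$.
\end{lem}

\begin{proof}
By (C), each cohomology class has a smooth representative $a$ which near each puncture is a section $\eta\,dx$ of $\mathcal C^1$. We may change $\eta\,dx$ by an element of $\theta\,\mathcal C^0$. Since $\theta$ is onto on $V''$ and $N_p$ maps $W_0$ onto $W_{-2}$ modulo $\PP_{<0}$, we can arrange $x\eta\in\PP_{<0}V'$.

Then $|\eta|=O(|x|^{\delta-1})$ and $|\phi_x\eta|=O(|x|^{\delta-2})$ for some $\delta>0$. By (A),
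$$|\phi_x^*\eta|^2=|\phi_x\eta|^2+\la[\phi_x,\phi_x^*]\eta,\eta\ra=O(|x|^{2\delta-4}).$$
As $\D^*a=(\phi_x^*\eta,0)$ near $p$, we get $a\in\A$. By (\ref{eq:hodge}), its harmonic part is in $\A$ too.
\end{proof}

\begin{prop}\label{prop:moduli}
$\M$ is a hyper-K\"ahler manifold. Its tangent space at $E$ is $\H^1(\End E)$, with the $L^2$ metric and the complex structures $I,J,IJ$. There is a chart $s\mapsto E_s$ on a ball in $\H^1(\End E)$, where $E_s$ is given by the operators $T_j+a_{s,j}$. The map $s\mapsto a_s\in\A$ is smooth, and $a_s=s+O(|s|^2)$.
\end{prop}

\begin{proof}
We carry out the quotient construction of \cite{Hi} in the spaces $\U,\A,\L$ of $\End E$. By the Leibniz rule and Lemma \ref{lem:pot}, $\U$ is a Banach $*$-algebra, $\A$ is a $\U$-bimodule, and products of two elements of $\A$ lie in $\L$. These spaces do not change if $T$ is replaced by a solution $T+a$ with $a\in\A$.

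The Hitchin equations for $T+a$, together with the Coulomb gauge condition, read
\begin{equation}\label{eq:slice}
\D^*a=\Big(\tfrac12\sum[a_j,a_j^*],\ -[a_1,a_2]\Big).
\end{equation}
The right side is traceless, hence orthogonal to $\H^0(\End E)=\C$. By Lemmas \ref{lem:pot} and \ref{lem:HA} and the implicit function theorem, there is a unique small solution $a_s$ with harmonic part $s$.

By (\ref{eq:hodge}), multiplication by $a_s$ is locally a small operator both $W^{1,2}\to L^2$ and $L^2\to W^{-1,2}$. Regarding (\ref{eq:slice}) as a linear elliptic equation with this coefficient, we get $a_s\in W^{1,2}_{loc}$. So $a_s$ is smooth. Since $a_s\in L^2$, (A) and the mean value inequality show that the characteristic polynomial of $E_s$ has coefficients of polynomial growth. Thus $E_s$ is wild.

For any wild $B$, the operators $\D:\E^2\to L^2$ of $\Hom(B,E_s)$ form a norm-continuous Fredholm family, by (\ref{eq:hodge}). Their index is constant, so $E_s$ has the same local data as $E$ by Proposition \ref{prop:num}. Upper semi-continuity of the kernel for $\End E_s$ shows that $E_s$ is irreducible.

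The unitary group of $\U$ acts smoothly on $\A$. By the implicit function theorem, every small $a$ can be put in Coulomb gauge by a transformation near $1$, which is unique up to scalars and smooth in $a$. An isomorphism $\gamma$ between solutions $T+a$ and $T+a'$ satisfies $d''\gamma=\gamma a-a'\gamma$. So it lies in $\U$, and by Lemma \ref{lem:pot} it is close to a scalar if $a,a'$ are small. Therefore the charts are injective and smoothly compatible. If $E_{s_n}\cong E'_{s_n'}$ with $s_n,s_n'\to0$, the isomorphisms have energy tending to $0$ in $\Hom(E,E')$, so $E\cong E'$. Hence $\M$ is Hausdorff.

Finally, the three constant K\"ahler forms on $\A$ restrict to basic forms on the set of solutions. They descend to closed forms on $\M$, and \cite[Lemma 6.8]{Hi} shows that the structure is hyper-K\"ahler.
\end{proof}

In the setting of \cite{BB}, the weighted Sobolev space of deformations used there is contained in $\A$. So our slices and hyper-K\"ahler structure agree with theirs.

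The next proposition says that the much weaker $L^2$ norm already detects the topology of $\M$.

\begin{prop}\label{prop:top}
Let $E,E^n\in\M$. Suppose that $E^n$ is given on the Hermitian bundle of $E$ by $T+\alpha_n$, with $\|\alpha_n\|_{L^2}\to0$. Then $E^n\to E$ in $\M$.
\end{prop}

\begin{proof}
Suppose not. After passing to a subsequence, there are $\delta_n\to0$ with $\|\alpha_n\|=o(\delta_n)$ and $E^n\not\cong E_s$ for all $|s|\le\delta_n$. Put $\H=\H^1(\End E)$, $d=\dim_\C\H$ and $V_{n,s}=\Hom(E_s,E^n)$. Then $\H^0(V_{n,s})=0$. The bundles $V_{n,s}$ and $\End E$ have the same index, so $\dim\H^1(V_{n,s})=d-2$.

Let $\E_0\subset\E(V_{n,s})$ be the hyperplane $\int\nu\tr u=0$. Let $Z_{n,s}$ be the orthogonal complement of $\D(\E_0^2)$ in $L^2$, and $\Pi_{n,s}$ the projection onto it. Then $\dim Z_{n,s}=d$, and $\Pi_{n,s}$ is continuous in $s$ by (\ref{eq:hodge}).

We claim that $\Pi_{n,s_n}c\to c$ for all $c\in\H$ and all sequences $|s_n|\le\delta_n$. Write $\D_n$ for the operator of $V_{n,s_n}$, and consider a bounded sequence $y_n\in\E_0^2$. The functions $|y_n|$ are bounded in $W^{1,2}(\P^1)$, so $(|\alpha_n|+|a_{s_n}|)|y_n|\to0$ in $L^{3/2}_{loc}$. Thus $y_n$ is bounded in $W^{1,3/2}_{loc}$. A subsequence converges in $L^2(\nu)$ to some $y\in\E(\End E)^2$ with $\int\nu\tr y=0$, and $\D_ny_n\to\D y$ weakly in $L^2$.

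Since $\H^0(\End E)=\C$, it follows that $\|y_n\|_\E\le C\|\D_ny_n\|$ on $\E_0^2$, uniformly for large $n$. Now write $c-\Pi_{n,s_n}c=\D_ny_n$. Along subsequences,
$$\|\D_ny_n\|^2=\la c,\D_ny_n\ra\to\la c,\D y\ra=0,$$
which proves the claim.

So for large $n$ the map $\Pi_{n,s}:\H\to Z_{n,s}$ is injective, hence bijective. The identity section of $V_{n,s}$ has $d''1=\alpha_n-a_s$. Define $\gamma_n(s)\in\H$ by
$$\la\gamma_n(s),c\ra=\la d''1,\Pi_{n,s}c\ra\qquad(c\in\H).$$
Then $\gamma_n(s)=-s+o(\delta_n)$, uniformly for $|s|\le\delta_n$. By Brouwer's theorem applied to $s\mapsto s+\gamma_n(s)$, the map $\gamma_n$ has a zero. At this zero $d''1\perp Z_{n,s}$, that is, $\D(1,0)\in\D(\E_0^2)$. This is impossible, because $\D$ is injective and $1\notin\E_0$.
\end{proof}

\section{Nahm transform and its inverse}\label{sec:nahm}

Let $E$ be admissible. Fix a finite set $\widehat D\subset\C$ containing all finite limits of eigenvalues of $\phi$ as $z\to\infty$, and put $Y=\C\setminus\widehat D$. Let $E_\zeta$ be $E$ with Higgs field $\theta-\zeta\,dz$. From now on $T_2=\phi-\zeta$, and $\D,\Delta,Q$ refer to $E_\zeta$. A function on $Y$ is called \emph{moderate} if it grows at most polynomially at $\widehat D\cup\{\infty\}$.

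\begin{lem}\label{lem:green}
Let $\zeta\in Y$.
\begin{enumerate}
\item $\||u|\|^2_{W^{1,2}(\P^1)}\le CQ(u)$, with $C$ independent of $\zeta$.
\item $\|u\|_{L^2}^2\le C(\zeta)Q(u)$, with $C(\zeta)$ locally bounded and moderate. Hence $\E=\E(E_\zeta)$ is independent of $\zeta$, and $G=\Delta^{-1}:\E^*\to\E$ is smooth in $\zeta$. So is the projection $P=1-\D G\D^*$ onto $\H^1(E_\zeta)$.
\item For every real $N$, the operators $G$ and $P$ act on the spaces weighted by $(1+|z|)^N$, smoothly in $\zeta$, with moderate norms.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, there are $\zeta_n$ and $u_n$ with $\int\nu|u_n|^2=1$ and $Q(u_n)\to0$. A subsequence of $u_n$ converges in $L^2(\nu)$ to a non-zero parallel section. This forces $\zeta_n$ to be bounded, and the limit then spans a constant summand of $E$, a contradiction.

By (A) and Henrici's inequality \cite{He}, $\phi$ differs from a normal matrix with the same eigenvalues by $O(1/|z|)$ near infinity. These eigenvalues have Puiseux expansions. So $|T_2u|\ge c(\zeta)|u|$ for $|z|\ge R(\zeta)$, with $1/c$ and $R$ moderate. On $|z|\le R(\zeta)$ we use (1). This proves (2).

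For (3), conjugate $\D$ by the weight $(R^2+|z|^2)^{N/2}$, or by its bounded truncations. This changes $\D$ by an operator of norm $O(|N|/R)$ on $L^2$. When $R$ is a large multiple of $C(\zeta)^{1/2}$, the conjugate of $\Delta$ is therefore inverted by a Neumann series.
\end{proof}

The spaces $\Et_\zeta=\H^1(E_\zeta)$ are finite-dimensional, so they form a Hermitian bundle on $Y$ of rank $\ind E_\zeta$. Let $\psi=(\psi_1,\psi_2):\Et_\zeta\to L^2$ be the inclusion. Every element of $\Et_\zeta$ is the image under $P$ of a compactly supported form, so $\psi$ takes values in all the weighted spaces. The \emph{Nahm transform} $\Nahm(E)=\Et$ is defined by
$$\widehat\nabla=\psi^*\circ d_\zeta\circ\psi,\qquad\widehat\theta=\widehat\phi\,d\zeta,\qquad\widehat\phi=-\psi^*z\psi .$$
This is the definition of \cite{Sz1,Sz3}, whose dual coordinate is $\xi=2\zeta$.

It is convenient to use the dual bundle $F=E^\sharp:=\Et^\vee$, with $\phi_F=-\widehat\phi^{\,t}$. The $\psi_j$ are sections of $\Hom(\Et,E)=E\boxtimes F$ on $X\times Y$. On this bundle put
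$$S_1=\nabla_{\bar\zeta},\qquad S_2=\phi_F-z .$$
All commutators of one of $T_j,T_j^*$ with one of $S_i,S_i^*$ vanish, except
\begin{equation}\label{eq:comm}
[T_1^*,S_2]=[T_2^*,S_1]=[S_1^*,T_2]=[S_2^*,T_1]=1 .
\end{equation}
Define $\chi_1=G\psi_2$ and $\chi_2=G\psi_1$. By the definition of $\widehat\nabla$ and $\widehat\phi$, the forms $S_i\psi$ and $S_i^*\psi$ are killed by $P$. So they are fixed by $\D G\D^*$. Using $\D^*\psi=0$ and (\ref{eq:comm}), we obtain
\begin{equation}\label{eq:CR}
S_i\psi=\D(\chi_i,0),\qquad S_1^*\psi=\D(0,\chi_2),\qquad S_2^*\psi=-\D(0,\chi_1).
\end{equation}

\begin{prop}
$\Et$ is a wild harmonic bundle. If $z_0$ is an eigenvalue of $\phi_F(\zeta)$, then $z_0\in D$ or $\det(\phi(z_0)-\zeta)=0$.
\end{prop}

\begin{proof}
Let $\widehat T_i$ be the operators of $\Et$. They are the compressions of $\partial_{\bar\zeta}$ and $-z$, which commute with each other and with the adjoints. Hence
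\begin{align*}
[\widehat T_1,\widehat T_2]&=(S_2^*\psi)^*S_1\psi-(S_1^*\psi)^*S_2\psi,\\
[\widehat T_i,\widehat T_i^*]&=(S_i\psi)^*S_i\psi-(S_i^*\psi)^*S_i^*\psi .
\end{align*}
The Hitchin equations now follow from (\ref{eq:CR}) and $\D^*\D=\Delta\oplus\Delta$.

Suppose that $\widehat\phi e=-z_0e$, that $z_0\in X$, and that $T_2$ is invertible at $z_0$. By (\ref{eq:CR}), $(z_0-z)\psi e=d''(\chi_2e)$. The section $v=\chi_2e/(z_0-z)$ equals $T_2^{-1}\psi_2e$ near $z_0$, so it lies in $\E$. Then $\psi e=d''v$ is orthogonal to $\H^1$, and $e=0$.

This proves the second assertion. It shows that the eigenvalues of $\widehat\phi$ are algebraic functions of $\zeta$, so $\Et$ is wild.
\end{proof}

In particular, the finite limits of eigenvalues of $\phi_F$ as $\zeta\to\infty$ lie in $D$.

\begin{lem}\label{lem:complete}
For every $z_0\in X$ we have $\int_Y\sum_i\chi_i(z_0,\zeta)\chi_i(z_0,\zeta)^*=\mathrm{Id}_{E_{z_0}}$.
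\end{lem}

\begin{proof}
We have
$$\partial_\zeta G=GT_2^*G,\quad\partial_{\bar\zeta}G=GT_2G,\quad[z,G]=-GT_1G,\quad[\bar z,G]=GT_1^*G .$$
The sum of the diagonal blocks of $P$ is $\sum\psi_j\psi_j^*=2-\sum(T_jGT_j^*+T_j^*GT_j)$. Therefore
$$\sum\chi_i\chi_i^*=G\Big(\sum\psi_j\psi_j^*\Big)G=-\partial_\zeta\partial_{\bar\zeta}G+[z,[\bar z,G]] .$$
For the Schwartz kernels at $z\ne z_0$, this says
\begin{equation}\label{eq:kernel}
\sum_i\chi_i(z,\zeta)\chi_i(z_0,\zeta)^*=\big(-\partial_\zeta\partial_{\bar\zeta}+|z-z_0|^2\big)G_\zeta(z,z_0).
\end{equation}

Choose a unitary frame near $z_0$ whose connection form vanishes at $z_0$. Put $\mu=(1+|\zeta|^2)^{1/2}$. Let $k_\zeta$ be a fixed cut-off function times $\frac2\pi K_0(2\mu|z-z_0|)$, the fundamental solution of $-\ddb+\mu^2$. The operator $\Delta$ differs from $-\ddb+\mu^2$ by first-order terms with coefficients $O(|z-z_0|)$ and by a zeroth-order term $O(\mu)$. Hence $\Delta k_\zeta=\delta_{z_0}+r_\zeta$, where $r_\zeta$ has fixed compact support and is bounded in $L^2$ uniformly in $\zeta$.

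By Lemmas \ref{lem:green}(1) and \ref{lem:basic}(3), $Gr_\zeta$ is bounded near $z_0$, uniformly on $Y$. Since $G_\zeta(\cdot,z_0)=k_\zeta-Gr_\zeta$, we obtain
$$G_\zeta(z,z_0)=-\tfrac2\pi\log|z-z_0|-\tfrac2\pi\log\mu+O(1)\qquad\text{for small }\mu|z-z_0|,$$
with a bound independent of $\zeta$.

Multiply (\ref{eq:kernel}) by a cut-off $\rho_n(\zeta)$ on $Y$ as in (\ref{eq:cut}), integrate by parts, and let $z\to z_0$. The term $\log|z-z_0|$ is constant in $\zeta$ and drops out. We get
$$\int_Y\rho_n\sum\chi_i\chi_i^*(z_0,\zeta)=\frac2\pi\int_Y\rho_n\,\partial_\zeta\partial_{\bar\zeta}\log\mu+O\big(\|\partial_\zeta\partial_{\bar\zeta}\rho_n\|_{L^1}\big).$$
The right side tends to $\frac1\pi\int(1+|\zeta|^2)^{-2}=1$.
\end{proof}

\begin{prop}\label{prop:inv}
$F$ is admissible and $F^\sharp\cong E$. Under this isomorphism, the construction applied to $F$ is obtained by the exchange
\begin{equation}\label{eq:swap}
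(z,E,T,\psi)\longleftrightarrow(\zeta,F,S,\chi).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eq:CR}) we have $S_i\psi_j=T_j\chi_i$ and $T_2^*\chi=(S_2^*\psi_1,-S_1^*\psi_1)$. Hence
$$T_2(S_1\chi_2-S_2\chi_1)=0,\qquad T_2^*(S_1^*\chi_1+S_2^*\chi_2)=0 .$$
As $T_2$ is invertible on a dense set, both brackets vanish. Together with Lemma \ref{lem:complete}, this shows that $\chi(z,\cdot)$ is an isometric embedding $E_z^\vee\to\H^1(F_z)$, where $F_z$ denotes $F$ twisted by $z$. With $\widehat\Delta=\sum S_i^*S_i$, we also get from (\ref{eq:comm})
\begin{equation}\label{eq:back}
\widehat\Delta\psi_1=\chi_2,\qquad\widehat\Delta\psi_2=\chi_1 .
\end{equation}

By (\ref{eq:ind}), a constant line bundle with non-zero Higgs field has $\H^1=0$. So the component of $\chi$ along a constant summand of $F$ vanishes for all but one value of $z$. The same is then true of $\psi$, which contradicts its injectivity. Thus $F$ is admissible.

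Next, $\D\D^*-\Delta\oplus\Delta$ has order zero and does not depend on $\zeta$. By Lemma \ref{lem:basic}(3), $\psi$ is bounded on compact subsets of $X$, uniformly in $\zeta$. Also $\chi(z,\cdot)\in L^1(Y)$, since it lies in all the weighted $L^2$ spaces. By (\ref{eq:back}) and Lemma \ref{lem:basic}(2), $\psi(z,\cdot)$ has finite energy on $Y$. So $\psi_1=\widehat G\chi_2$ and $\psi_2=\widehat G\chi_1$, where $\widehat G=\widehat\Delta^{-1}$.

Let $\chi'$ and $\psi'$ be the sections of $F^\sharp\boxtimes F$ given by the construction applied to $F$. The transpose of our embedding is an orthogonal projection $\varpi:F^\sharp\to E$ with $\varpi\chi'=\chi$. By the previous paragraph, $\varpi\psi'=\psi$. Now Lemma \ref{lem:complete} for $F$, and the definition of $\psi$, give
$$\int_X|\psi'|^2=\rk F=\int_X|\psi|^2 .$$
So the component of $\psi'$ in $\ker\varpi$ vanishes almost everywhere. The same holds for $\chi'$, by (\ref{eq:back}). The values of $\chi'(z,\cdot)$ span $F^\sharp_z$, so $\varpi$ is unitary, and it is smooth because $\varpi\chi'=\chi$. Finally,
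$$T_j\varpi\chi_i'=S_i\psi_j=\varpi S_i\psi_j'=\varpi T_j'\chi_i'$$
shows that $\varpi$ intertwines the operators $T_j'$ of $F^\sharp$ with $T_j$.
\end{proof}

Thus $\Nahm$ is a bijection on isomorphism classes of admissible bundles. It is additive, so it preserves irreducibility and the numbers $\dim\H^0(\Hom(E,E'))$.

\section{The Plancherel theorem}\label{sec:planch}

For a $1$-form $a$ with values in $\End E$, write $a\wedge\psi=a_1\psi_2-a_2\psi_1$. For $a$ with $|a|^2\in\L$, define the $\End\Et$-valued form $\F a=\hat a$ by
\begin{equation}\label{eq:F}
\hat a_1=-\psi^*(a\chi_1)-\chi_2^*(a\wedge\psi),\qquad\hat a_2=-\psi^*(a\chi_2)+\chi_1^*(a\wedge\psi).
\end{equation}
The adjoints include integration over $X$. Substitution shows that $\F$ commutes with $I$ and $J$.

We identify $\End\Et$ with $\End F$ by $c\mapsto-c^t$. Then $\hat a$ becomes a form $b$ acting on $E\boxtimes F$, with $b_i\psi=-\psi\hat a_i$. For a test form $b'$ on $Y$, (\ref{eq:F}) becomes
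\begin{equation}\label{eq:sym}
\la\F a,b'\ra=\iint_{X\times Y}\Big(\sum_{i,j}\la a_j\chi_i,b_i'\psi_j\ra+\la a\wedge\psi,b'\wedge\chi\ra\Big).
\end{equation}
By the Cauchy--Schwarz inequality and Lemma \ref{lem:complete},
\begin{align*}
|\la\F a,b'\ra|&\le C\Big(\iint|a|^2|\chi|^2\Big)^{1/2}\Big(\iint|b'|^2|\psi|^2\Big)^{1/2}\\
&=C\sqrt{\rk E\,\rk F}\ \|a\|\,\|b'\|,
\end{align*}
with an absolute constant $C$. So $\F$ extends to a bounded operator on $L^2$. The right side of (\ref{eq:sym}) is Hermitian symmetric under (\ref{eq:swap}). Hence $\F^*$ is the operator $\F$ of the bundle $F$. Applying all this to $E\oplus E'$ defines $\F$ on forms with values in $\Hom(E,E')$.

\begin{lem}\label{lem:chain}
If $u$ is a bounded smooth section of $\End E$ with $\varepsilon(u)\in\L$, then $\psi^*u\psi$ has finite energy and $\F(d''u)=d''(\psi^*u\psi)$. Moreover, $\F$ and $\F^*$ map harmonic forms to harmonic forms.
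\end{lem}

\begin{proof}
Put $a=d''u$. The Leibniz rule gives
$$[\widehat T_i,\psi^*u\psi]=\psi^*uS_i\psi-(S_i^*\psi)^*u\psi .$$
By (\ref{eq:CR}), $uS_i\psi=d''(u\chi_i)-a\chi_i$, and $u\chi_i\in\E$ by Lemma \ref{lem:pot}(1). So the first term is $-\psi^*(a\chi_i)$. The second component of $\D^*(u\psi)$ is $a\wedge\psi$, so (\ref{eq:CR}) turns the second term into the second term of (\ref{eq:F}). Since $\psi^*u\psi$ is bounded, it has finite energy by Lemma \ref{lem:basic}(2).

By density and $J$-linearity, $\F$ maps the range of $\D$ on $X$ into the range of $\D$ on $Y$. By symmetry, $\F^*$ does the same in the opposite direction. Now pass to orthogonal complements.
\end{proof}

\begin{thm}\label{thm:planch}
For admissible $E$ and $E'$, the map
$$\F:\H^1(\Hom(E,E'))\longrightarrow\H^1(\Hom(\Et,\Et'))$$
is unitary.
\end{thm}

\begin{proof}
Passing to $E\oplus E'$, we may assume $E'=E$. By symmetry it suffices to show that $\F^*\F a=a$ for $a\in\H^1(\End E)$. Let $b=\F a$, and put
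$$f=a\wedge\psi,\qquad w=Gf .$$
By Lemma \ref{lem:HA}, (\ref{eq:hodge}) and Lemma \ref{lem:green}(1), multiplication by $a$ maps $\E\to L^2$ and $L^2\to\E^*$. It is bounded uniformly in $\zeta$ for the norm $Q^{1/2}$. So $Q(w)$ is bounded on $Y$. By Lemma \ref{lem:green}(3), $S_iw$ and $S_i^*w$ lie in $\E$.

Since $\D^*a=0$, the relations (\ref{eq:CR}) give
$$\D^*(a\chi_1)=-(S_2^*f,\,S_1f),\qquad\D^*(a\chi_2)=(S_1^*f,\,-S_2f).$$
From (\ref{eq:comm}) we have
\begin{align*}
\Delta S_1w&=S_1f+T_2w,&\Delta S_1^*w&=S_1^*f-T_2^*w,\\
\Delta S_2w&=S_2f+T_1w,&\Delta S_2^*w&=S_2^*f-T_1^*w .
\end{align*}
It follows that the two $L^2$ forms
$$a\chi_1+(w,0)+\D(S_2^*w,S_1w),\qquad a\chi_2-(0,w)-\D(S_1^*w,-S_2w)$$
are harmonic. Applying $\psi^*$ and comparing with (\ref{eq:F}), we find that they equal $b_1\psi$ and $b_2\psi$. In components,
\begin{equation}\label{eq:master}
\begin{aligned}
b_1\psi_1-a_1\chi_1&=(S_2^*T_1-T_2^*S_1)w,\\
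b_1\psi_2-a_2\chi_1&=(S_2^*T_2+T_1^*S_1)w,\\
b_2\psi_1-a_1\chi_2&=-(S_1^*T_1+T_2^*S_2)w,\\
b_2\psi_2-a_2\chi_2&=(T_1^*S_2-S_1^*T_2)w .
\end{aligned}
\end{equation}

Apply $S_1$ to the fourth equation, apply $S_2$ to the second, and subtract. Both $b$ and $\chi$ are harmonic in $\zeta$, so the left side is $-T_2(b\wedge\chi)$. By (\ref{eq:comm}), the right side is $S_1w-\widehat\Delta T_2w=-T_2\widehat\Delta w$. As $T_2$ is generically invertible,
$$\widehat\Delta w=b\wedge\chi .$$

Fix $z\in X$. Near $z$, the section $\Delta w=f$ and the $L^2$ norm of $w$ are bounded uniformly in $\zeta$. So $w(z,\cdot)$ is bounded on $Y$, by Lemma \ref{lem:basic}(3). Since $b\wedge\chi\in L^1(Y)$, Lemma \ref{lem:basic}(2) shows that $w(z,\cdot)$ has finite energy. Therefore
$$w=\widehat G(b\wedge\chi).$$
In other words, the construction applied to $(F,b)$ produces the same section $w$.

Write (\ref{eq:master}) for $(F,b)$, with $a'=\F^*b$. The exchange (\ref{eq:swap}), together with $a\leftrightarrow b$, takes the system (\ref{eq:master}) to itself: it changes the sign of both sides and swaps the middle two equations. So (\ref{eq:master}) also holds with $a'$ in place of $a$. Hence $(a_j'-a_j)\chi_i=0$ for all $i,j$, and Lemma \ref{lem:complete} gives $a'=a$.
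\end{proof}

\begin{cor}\label{cor:data}
Admissible bundles $E,E'$ have the same local data if and only if $\Et,\Et'$ do.
\end{cor}

\begin{proof}
By Theorem \ref{thm:planch} and Proposition \ref{prop:inv}, $\ind\Hom(B,E)=\ind\Hom(\widehat B,\Et)$ for every admissible $B$. Every admissible bundle on the dual line has the form $\widehat B$. Now apply Proposition \ref{prop:num}.
\end{proof}

Suppose that $\M$ is non-empty and is not the point given by a constant line bundle. Then all its elements are admissible. By the corollary and Proposition \ref{prop:inv}, $\Nahm$ is a bijection from $\M$ onto a single moduli space $\widehat\M$. The precise form of Theorem \ref{thm:main} is as follows.

\begin{thm}
The map $\Nahm:\M\to\widehat\M$ is a diffeomorphism whose differential is $\F$. It preserves the metric and the three complex structures.
\end{thm}

\begin{proof}
Fix $E\in\M$ and the chart $E_s$ of Proposition \ref{prop:moduli}. A subscript $s$ marks the objects attached to $E_s$.

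\emph{Continuity.} By (\ref{eq:hodge}) and Lemma \ref{lem:green}(1), we have $\|a_su\|\le C|s|\,Q(u)^{1/2}$, uniformly in $\zeta$. So $\|P_s-P\|\le C|s|$. Hence $U_s=\psi_s^*\psi:\Et\to\widehat{E_s}$ is invertible, and $U_s^*U_s=1+O(|s|^2)$ uniformly on $Y$.

Let $\F_s$ be the operator $\F$ for $\Hom(E,E_s)$. The identity section of this bundle has $d''1=a_s$. By Lemma \ref{lem:chain},
$$d''U_s=\F_sa_s,\qquad Q(U_s)\le C|s|^2 .$$
The unitary map $U_s(U_s^*U_s)^{-1/2}$ therefore also has energy $O(|s|^2)$. We use it to identify $\widehat{E_s}$ with $\Et$ as Hermitian bundles. Then $\widehat{E_s}$ is given by $\widehat T+\alpha_s$ with $\|\alpha_s\|_{L^2}\le C|s|$, and $U_s=1+O(|s|^2)$.

Proposition \ref{prop:top} now shows that $\widehat{E_s}\to\Et$ in $\widehat\M$. Thus $\widehat{E_s}$ is isomorphic to the point $\widehat T+\widehat a_\sigma$ of the chart at $\Et$, for a parameter $\sigma=\sigma(s)$ tending to $0$.

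\emph{The differential.} Let $c\in\H^1(\End\Et)$, and from now on let $d''$ refer to $\End\Et$. We have $d''U_s+\alpha_sU_s=\F_sa_s$ and $d''U_s\perp c$. So
$$\la\alpha_s,c\ra=\la\F_sa_s,c\ra+O(|s|^3).$$
For fixed $\zeta$, we have $\psi_s\to\psi$ in $L^2$ and $\chi_s\to\chi$ in $\E$. By (\ref{eq:F}) and (\ref{eq:hodge}), $(\F_sa_s-\F s)/|s|$ tends to $0$ pointwise on $Y$. It is bounded in $L^2$, so it tends to $0$ weakly. Hence
\begin{equation}\label{eq:der}
\la\alpha_s,c\ra=\la\F s,c\ra+o(|s|).
\end{equation}

Let $\gamma_s$ be a unitary isomorphism from $\widehat T+\alpha_s$ to $\widehat T+\widehat a_\sigma$, so that
$$d''\gamma_s=\gamma_s\alpha_s-\widehat a_\sigma\gamma_s .$$
Its energy tends to $0$ and $\Et$ is irreducible. After multiplying $\gamma_s$ by a scalar, we therefore have $\gamma_s\to1$ in $L^2(\nu)$. By dominated convergence, $\gamma_s^*c$ and $c\gamma_s^*$ tend to $c$ in $L^2$. Pairing the last equation with $c$ gives
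$$\la\sigma,c\ra+o(|\sigma|)=\la\alpha_s,c\ra+o(|s|).$$
Together with (\ref{eq:der}), this shows that $\sigma(s)=\F s+o(|s|)$.

So $\Nahm$ is differentiable at every point, with differential $\F$. By Theorem \ref{thm:planch} this differential is an isometry, and it commutes with $I$ and $J$. In particular $\Nahm$ is holomorphic for $I$, hence smooth, and it is a hyper-K\"ahler isometry.
\end{proof}

\section{Fourier--Laplace transform of connections}\label{sec:FL}

Let $\DD=\nabla+\theta+\theta^*$ be the flat connection of a wild harmonic bundle $E$. Let $\PP(E)$ be the space of sections on $X$ that are killed by $\DD^{0,1}$ and have polynomial growth at the punctures. We call $E$ \emph{imaginary} if all the residues $\lambda$ occurring in its local data are purely imaginary.

By \cite{Sa1} and \cite[Chapter 16]{Mo}, the map $E\mapsto\PP(E)$ is a bijection from irreducible imaginary bundles to irreducible algebraic connections on $X$. Under it, local data correspond to formal types. This gives every moduli space of irreducible connections with fixed formal types a hyper-K\"ahler structure. Let $M(E)\subset\PP(E)$ be the minimal extension, that is, the unique simple submodule over the Weyl algebra.

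\begin{prop}
Let $E$ be irreducible, imaginary and not constant. Then $\Et$ is imaginary, and $M(\Et)$ is the Fourier--Laplace transform of $M(E)$ under $\partial_z\mapsto\xi$, $z\mapsto-\partial_\xi$, where $\xi=2\zeta$.
\end{prop}

\begin{proof}
The spectral curve of $\Et$ lies in the union of that of $E$ and the lines $z=p$, $p\in D$. On each branch, $-z\,d\zeta$ and $\zeta\,dz$ have the same residue. So $\Et$ is imaginary.

By (\ref{eq:CR}), $\|z\psi\|\le|\widehat\phi|+\|G\|^{1/2}$, which is moderate. So each element of $\Et_\zeta$ is the image under $P$ of a form of comparable norm supported in a disc of moderate radius. By Lemma \ref{lem:green}(3), all the weighted norms of $\psi$ are moderate.

Let $\Lambda\subset\PP(E)$ consist of the sections bounded near $D$. For $m\in\Lambda$ put
$$\mathrm e=\exp(\bar\zeta\bar z-\zeta z),\qquad\omega=(0,\mathrm em),\qquad\hat m=\psi^*\omega .$$
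Then $\hat m$ is moderate. We have $(T_1+T_2^*)(\mathrm em)=0$, so $\D^*\omega$ has the form $(y,-y)$. Thus $\omega$ is orthogonal to
$$(S_1^*+S_2)\psi=\D(\chi_2,\chi_2)\qquad\text{and}\qquad(S_1-S_2^*)\psi=\D(\chi_1,\chi_1).$$
By the Leibniz rule,
$$\widehat\DD_{\bar\zeta}\hat m=\psi^*(\partial_{\bar\zeta}-\bar z)\omega=0,\qquad\widehat\DD_\zeta\hat m=\psi^*(\partial_\zeta-z)\omega=-2\,\widehat{zm}.$$
If also $\DD_zm\in\Lambda$, then $\D(\mathrm em,-\mathrm em)=(0,\mathrm e(\DD_z-\xi)m)$. By Lemma \ref{lem:basic} this form is orthogonal to $\psi$, so $\widehat{\DD_zm}=\xi\hat m$.

Let $\widetilde M$ be the module over the Weyl algebra generated by the $\C[z]$-module $\Lambda$, with the relations $\partial_zm=\DD_zm$ whenever $m,\DD_zm\in\Lambda$. We have obtained a map $\widetilde M\to\PP(\Et)$ that intertwines the two actions as stated. The kernel of $\widetilde M\to\PP(E)$ is $\C[z]$-torsion, so it maps to $\C[\partial_\xi]$-torsion elements. There are no such non-zero elements in $\PP(\Et)$, because $\Et$ is irreducible and not constant. So our map descends to the submodule of $\PP(E)$ generated by $\Lambda$, which contains $M(E)$. By simplicity, it remains to show that it is non-zero on $M(E)$.

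Take $0\ne m\in M(E)\cap\Lambda$, and suppose $\hat m=0$. Then $\omega=\D(u,-u)$, where $u=Gy$ lies in a polynomially weighted space. The section $\mathrm e^{-1}u$ is killed by $\DD^{0,1}$. By (A) and the mean value inequality, it lies in $\PP(E)$. Hence $m\in(\partial_z-\xi)\PP(E)$ for all but finitely many $\xi$. The holonomic module $\PP(E)$ is generically free over $\C[\partial_z]$, so $m$ is $\C[\partial_z]$-torsion. This forces $E$ to be constant, a contradiction.
\end{proof}

In this case the local data of $\widehat\M$ are therefore given by the stationary phase formula \cite{BE}. M\"obius transformations and twists by rank one bundles are clearly isometries. Middle convolution is a Fourier--Laplace transform, followed by a rank one twist and the inverse transform \cite{Ka}. We conclude:

\begin{cor}
The Fourier--Laplace transform, middle convolution, and every composition of these with M\"obius transformations and rank one twists, such as the steps of the Katz--Deligne--Arinkin algorithm \cite{Ka,Ar}, are hyper-K\"ahler isometries between moduli spaces of irreducible connections on $\P^1$ with fixed formal types. The only condition is that no step produces a module supported at a point.
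\end{cor}

\end{document}
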